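\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\otf}{\tfrac12}
\newcommand{\ttf}{\tfrac32}

\begin{document}
\title{Low-mode truncation, Ward identities and the origin\\ of the $SU(4)$ degeneracy of hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why do hadrons form multiplets larger than the chiral ones when the low Dirac modes are removed from the valence quarks? This degeneracy has been attributed to special dynamics of the remaining modes. We derive it from the truncation itself. Massless truncated quarks have an exact $U(2N_f)$ symmetry. Local versions of its generators give inequalities between correlators of different channels, valid for any gauge action. If the ground-state masses vary continuously and nontrivially with the cut, exact degeneracies follow. The lightest isovector mesons of each spin are parity doubled for any $\gamma_5$-Hermitian Dirac operator. With Ginsparg--Wilson quarks of any mass, $M_\rho=M_{a_1}=M_{b_1}$ unless the exotic $1^{-+}$ channel has the lowest $J=1$ mass. In the chiral limit the baryon ground states fill complete $SU(4)$ multiplets. No suppression of the chromomagnetic interaction is needed.
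\end{abstract}

\section{Introduction}

What is left of a hadron when the quark condensate is taken away? The condensate is tied to the near-zero Dirac modes \cite{BC}, so one can ask this on the lattice by deleting these modes from the valence propagators \cite{LS}. Glozman, Lang and Schr\"ock \cite{G,GLS} found that all hadrons studied, apart from the pion, keep a clear signal and a large mass. The $\rho$, $\rho'$ and $a_1$ become degenerate, as do two nucleon parity doublets, which points to a symmetry beyond the chiral one. The $b_1$ stayed apart, and this was read as persistent $U(1)_A$ breaking.

With overlap quarks the $b_1$ joins the multiplet \cite{DGL}, and the pattern extends to $J=2$ mesons and to baryons \cite{DGP}. It was identified as $SU(4)$, built from flavor and the chiral-spin generators $\gamma_4$, $i\gamma_5\gamma_4$, $\gamma_5$ \cite{CS}. These preserve the chromoelectric quark coupling but not the chromomagnetic one. It was inferred that the magnetic interaction resides in the low modes.

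Can the degeneracy be derived? A hidden chiral-spin invariance of the mode expansion was proposed in \cite{Hidden}. The later analyses of Lang \cite{Lang} and of Catillo, Glozman and Lang \cite{CGL}, which extend \cite{Cohen}, are the closest to our work. They show that a spectral gap restores $SU(2)_L\times SU(2)_R\times U(1)_A$ in the chiral limit, and conclude that $SU(4)$ requires further dynamical input about the higher modes. Variants of the chiral-spin group that use parity preserve the action only for special gauge fields \cite{Cat}. In Bethe--Salpeter models similar degeneracies have recently been traced to poles of the quark propagator \cite{AFZ}.

Refs.~\cite{Lang,CGL} compare fixed interpolators at a fixed cut. We instead allow all local interpolators and follow the dependence on the cut. This gives the degeneracies without information about the eigenmodes, and for mesons without a chiral limit.

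Our identities and inequalities for correlators are unconditional. To turn them into equalities of masses we use one hypothesis, (H) below, which says that the masses respond to the cut. We do not prove it for QCD. The mass relations concern ground states, and say nothing about untruncated QCD at high temperature.

\section{The setup}

We use lattice units and a finite spatial volume. The time extent is infinite whenever masses are discussed. The gauge ensemble is arbitrary, apart from having the lattice symmetries. The valence Dirac operator $D$ is bounded, local, $\gamma_5$-Hermitian and respects these symmetries. Put $Q=\gamma_5D$ and let $\theta_\sigma$ project on $|Q|>\sigma>0$. The truncated propagator is
\begin{equation}\label{S}
S_\sigma=\theta_\sigma\,W D^{-1}.
\end{equation}
For $W=1$ this is the propagator of \cite{G,GLS}, with a fixed threshold in place of a fixed number of modes.

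For Ginsparg--Wilson (GW) quarks $D=(1-m/2)D_0+m$, with $0\le m<2$ and $D_0+D_0^\dagger=D_0^\dagger D_0\equiv x$. Here we also allow the usual improvement factor $W=1-D_0/2$. Write $D_0=x/2+iB$ with $B$ Hermitian. Then
\begin{equation}\label{GW}
Q^2=m^2+\Big(1-\frac{m^2}4\Big)x,\quad B^2=x\Big(1-\frac x4\Big),\quad
\{B,\gamma_5\}=0,\quad [B,D]=0 .
\end{equation}
Thus $B^2$ is a polynomial in $Q^2$ that is positive for $m<|Q|<2$. For GW quarks all cuts are taken in this range. The \emph{chiral case} means $m=0$ and $W=1-D_0/2$. There $WD_0^\dagger=-iB$, so
\begin{equation}\label{S0}
S_\sigma=-iB\,\theta_\sigma/Q^2 .
\end{equation}

\begin{theorem}\label{sym}
In the chiral case, on every gauge configuration, all valence correlators are invariant under a group $U(2N_f)\supset U(N_f)_L\times U(N_f)_R$.
\end{theorem}

\begin{proof}
Modes with $B=0$ do not contribute to (\ref{S0}). On the others put $\epsilon=B/|B|$. The operators $\gamma_5$, $\epsilon$, $i\epsilon\gamma_5$ multiply like Pauli matrices. With the flavor matrices they span the algebra of $2N_f\times2N_f$ matrices, which commutes with $|Q|$. For a unitary element $g$ let $q\to gq$ and $\bar q\to\bar q\,\epsilon g^{-1}\epsilon$. Since $S_\sigma$ is $\epsilon$ times a function of $|Q|$, we have $gS_\sigma\epsilon g^{-1}\epsilon=S_\sigma$. Every Wick contraction is therefore invariant. Elements built from $\gamma_5$ and flavor alone give the ordinary chiral transformations.
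\end{proof}

This rests on the familiar pairing of nonzero Dirac modes. The group differs from that of \cite{CS}: $\epsilon$ replaces $\gamma_4$, and no frame is singled out. Because $\epsilon$ is nonlocal, Theorem~\ref{sym} alone says nothing about masses.

We call an interpolator \emph{local} if it is gauge invariant and built from quark fields, Dirac matrices and finitely many links and factors of $D$. For overlap quarks this is locality in the usual exponential sense \cite{HJL}. Suppose $AS_\sigma=S_\sigma\tilde A$, and let $\delta_A$ be the variation $\delta_Aq=Aq$, $\delta_A\bar q=-\bar q\tilde A$. Wick's theorem gives
\begin{equation}\label{ward}
\langle(\delta_AO)\,O'\rangle=-\langle O\,(\delta_AO')\rangle .
\end{equation}
In the chiral case this applies to $A=\tau B^j\Pi_\pm$ and $\tilde A=\tau B^j\Pi_\mp$, where $\tau$ is a flavor matrix and $\Pi_\pm=(1\pm\gamma_5)/2$. For $j\ge0$ these variations are local, and for odd $j$ they flip the chirality of a quark. Generators containing powers of $D$ are known for the GW action \cite{Man}. Without truncation our $j>0$ generators are trivial, because $B$ times the propagator is the contact term $-i(1-x/4)$. After truncation this product is $-i(1-x/4)\theta_\sigma$, which has long range.

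\section{Hadron masses after removal of the low modes}

A \emph{channel} $X$ is the space of local zero-momentum operators with given quark content and quantum numbers. Spin $J$ stands for a representation of the cubic group. A correlator of $X$ has its sink in $X$ and any local source of conjugate quark content.

Let each contraction contain $n$ propagators. Usually they have a \emph{common cut} $\sigma$. We shall also use \emph{independent cuts} $\sigma=(\sigma_1,\dots,\sigma_n)$, averaged over their $n!$ assignments to the propagators. Equal $\sigma_i$ give back the common cut. A correlator is a finite sum of gauge averages of products of $n$ matrix elements of the propagator. By the spectral theorem for $|Q|$,
\begin{equation}\label{nu}
G(t;\sigma)=\int_{s_1>\sigma_1,\dots,s_n>\sigma_n}d\nu_t(s_1,\dots,s_n),
\end{equation}
where the complex measure $\nu_t$ is symmetric, is finite on this region and does not depend on the cuts. In particular $G$ is continuous under limits in which the cuts decrease. We write $G[p]$ for (\ref{nu}) with a weight $p(s_1,\dots,s_n)$ inserted.

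A \emph{box} of cuts is an interval for a common cut, and a product of $n$ intervals for independent cuts. Let $\Delta G$ be the alternating sum of $G$ over the corners of a box. For a compact box $I$ let $\|G\|_I(t)$ be the supremum of $|\Delta G|$ over its sub-boxes. For a common cut this is $\sup_{\sigma,\sigma'\in I}|G(t;\sigma)-G(t;\sigma')|$.

\begin{lemma}\label{divide}
Let $h$ be a polynomial with no zeros on the sides of $I$, and let $e_j$ be the elementary symmetric polynomials in $h(s_1),\dots,h(s_n)$. Then
\begin{align*}
\|G\|_I&\le c\sum_{j=1}^n\|G[e_j]\|_I &&\text{(common cut)},\\
\|G\|_I&\le c\,\|G[e_n]\|_I &&\text{(independent cuts)},
\end{align*}
where $c$ depends only on $h$, $n$ and $I$.
\end{lemma}

\begin{proof}
For smooth $\varphi$ and $r\in(\sigma,\sigma']$,
\begin{equation}\label{layer}
\varphi(r)=\varphi(\sigma)+\int_\sigma^{\sigma'}\varphi'(v)\,\mathbf 1_{(v,\sigma']}(r)\,dv .
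\end{equation}
So $\varphi$ is a superposition of indicators of subintervals, with total weight at most $\sup|\varphi|+\int|\varphi'|$.

For a common cut, $\Delta G$ is the $\nu_t$-measure of the set $\sigma<r\le\sigma'$, where $r=\min_is_i$. One of the $s_i$ equals $r$, so $\prod_i(h(r)-h(s_i))=0$. Equivalently,
\[
1=\sum_{j=1}^n(-1)^{j+1}h(r)^{-j}e_j .
\]
Insert this under the integral and apply (\ref{layer}) to $\varphi=h^{-j}$.

For independent cuts, $\Delta G$ is the $\nu_t$-measure of the box. Insert $1=e_n\prod_ih(s_i)^{-1}$ and apply (\ref{layer}) to $1/h$ in each variable.
\end{proof}

We say that channels $X_1,\dots,X_l$ \emph{control} $Y$ if for each correlator $G$ of $Y$ there are finitely many correlators $G_j$ of the $X$'s such that
\begin{equation}\label{control}
\|G\|_I(t)\le c_I\sum_j\|G_j\|_I(t)
\end{equation}
for all $t$ and all compact boxes $I$, with $c_I$ independent of $t$. In our results $c_I$ is also independent of the volume and of the gauge ensemble.

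The decay rate of a correlator is $-\limsup_{t\to\infty}t^{-1}\log|G(t;\sigma)|$. The mass $M_X(\sigma)$ is the infimum of these rates over the correlators of $X$. As always, a particular interpolator shows this mass only if it overlaps with the ground state. A mass \emph{moves} if every open set of cuts contains a box with exactly one lightest corner. For a common cut this just means that it is constant on no interval. For independent cuts, strict monotonicity in each cut is sufficient.

\medskip\noindent
{\bf (H)} \emph{On an open set of cuts, the masses of the channels considered are finite and continuous, are attained by some correlator at each point, and move.}
\medskip

For a common cut, the growth of all masses with $\sigma$ reported in \cite{GLS} supports (H), although at finite $t$. We know of no data for independent cuts. Some such condition is necessary, since a cut inside a spectral gap removes nothing.

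\begin{lemma}\label{mass}
If $X_1,\dots,X_l$ control $Y$ and (H) holds, then $M_Y\ge\min_aM_{X_a}$.
\end{lemma}

\begin{proof}
Otherwise, by continuity, $M_Y<\mu<\min_aM_{X_a}$ on some open set $U$, for some $\mu$. The correlators of $Y$ are spanned by a countable family. At each point of $U$ some member of this family attains $M_Y$. By Baire's theorem one member $G$ attains it on a set $F$ that is dense in a nonempty open $U_1\subset U$. Take the $G_j$ of (\ref{control}). The sets
\[
\{\sigma\in U_1:\ |G_j(t;\sigma)|\le Ne^{-\mu t}\ \text{for all } j,\ t\ge0\},\qquad N=1,2,\dots,
\]
cover $U_1$. By Baire's theorem again, one of them is dense in a nonempty open $U_2\subset U_1$. It contains $U_2$, by continuity under decreasing cuts. Hence $\Delta G=O(e^{-\mu t})$ for every compact box in $U_2$.

Choose such a box with exactly one lightest corner, and shift it slightly so that this corner lies in $F$. At that corner $G$ has rate $M_Y<\mu$. At the other corners its rate is strictly larger. So $\Delta G$ has rate below $\mu$, a contradiction.
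\end{proof}

If masses are defined from the cut-dependent parts $\|G\|_I(t)$ instead, the conclusion follows at once from (\ref{control}). For those masses all the relations below hold without (H).

We defined masses by decay rates because a level that responds to a sharp cut need not be a pole. Consider a correlator $G$ with sink $\bar d\,\Gamma u$. In the next statement only, the cut on the $d$ line is fixed and $\sigma$ is the cut on the $u$ line. Let $G_1$ have the sink $\bar d\,\Gamma Q^2u$ and the same source.

\begin{proposition}
Suppose that on an interval of cuts $G=a(\sigma)e^{-E(\sigma)t}+O(e^{-\mu t})$ and $G_1=a_1(\sigma)e^{-E(\sigma)t}+O(e^{-\mu t})$. Let $a,a_1$ be continuous, and let $E<\mu$ be continuously differentiable with $E'\ne0$. Then $a=0$.
\end{proposition}

\begin{proof}
If not, pass to a subinterval $[\sigma,\sigma']$ on which $a\neq0$ and, by the Baire argument above, both remainders are uniform. Since $G_1$ carries the weight $s^2$ on the $u$ line, partial integration gives
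\[
G_1(\sigma)-G_1(\sigma')-\sigma^2G(\sigma)+\sigma'^2G(\sigma')=\int_\sigma^{\sigma'}2v\,G(v)\,dv .
\]
Let $E_0$ be the smaller endpoint value of $E$. The left side is a multiple of $e^{-E_0t}$, up to exponentially smaller terms. By Laplace's method the right side is asymptotic to a nonzero multiple of $t^{-1}e^{-E_0t}$. This is impossible.
\end{proof}

So a level that shifts with the cut on one quark line cannot remain an isolated pole of its channel over an interval of that cut.

\section{Meson degeneracies and how to read them}

For each $J$ there are four isovector channels $J^{PC}$. In this section the cut is common to both quarks, as in the simulations, and the quark mass is arbitrary.

\begin{theorem}\label{mesons}
(a) For any $D$ and $W=1$, the two channels of one parity control each channel of the opposite parity. Under (H), the lightest $J^+$ and $J^-$ mesons are degenerate.

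(b) For GW quarks, any two of the four channels control each of the other two. Under (H), at least three of the four masses equal the smallest one.
\end{theorem}

\begin{proof}
Write the operators as $\bar d\,\Gamma u$, with $\Gamma$ a matrix in position, color and Dirac space. Their correlators are $G_{\Gamma,\Gamma'}=-\langle{\rm Tr}\,\Gamma S_\sigma\Gamma'S_\sigma\rangle$. Charge conjugation acts by $\Gamma^c[U]=\mathcal C^{-1}\Gamma[U^*]^T\mathcal C$, where $U$ is the gauge field. This map reverses products, fixes $D$ and $\gamma_5$, and has the $C$-parity as its eigenvalue. For an operator $A$ define
\[
A_1\Gamma=\Gamma A,\qquad A_2\Gamma=A^c\,\Gamma .
\]
Maps with different indices commute. For $\eta=\pm1$ the map $A_1+\eta A_2$ multiplies the $C$-parity by $\eta$.

Let $Z=WQ$. It is local, a rotational scalar and odd under parity. From (\ref{S}),
\[
ZS_\sigma=\theta_\sigma W\gamma_5W=S_\sigma Z^c .
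\]
For GW quarks we also have the parity-even scalar $B$, with $BS_\sigma=S_\sigma B^c$ and $ZB=-BZ$. For $A=Z$ or $B$, cyclicity of the trace gives
\begin{equation}\label{wardm}
G_{A_1\Gamma,\Gamma'}=G_{\Gamma,A_2\Gamma'},\qquad G_{A_2\Gamma,\Gamma'}=G_{\Gamma,A_1\Gamma'} .
\end{equation}
Let $\mathcal N$ be the smallest space that contains the two controlling channels and is invariant under the $Z_i$, and in (b) also under the $B_i$. By (\ref{wardm}), a correlator with sink in $\mathcal N$ is a finite sum of correlators of the controlling channels.

Let $\Gamma$ have quantum numbers $(P,C)$. If the controlling channels are $(-P,C)$ and $(-P,-C)$, then $(Z_1\pm Z_2)\Gamma\in\mathcal N$. Hence $Z_i^2\Gamma\in\mathcal N$ for $i=1,2$. In this case put $h=Z^2$.

The remaining possibility in (b) is that they are $(P,-C)$ and $(-P,\eta C)$. Then $\mathcal N$ contains
\[
(B_1-B_2)\Gamma,\qquad(Z_1+\eta Z_2)\Gamma,\qquad(Z_1B_1+\eta Z_2B_2)\Gamma .
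\]
Modulo $\mathcal N$, the first two give
\[
Z_2B_2\Gamma\equiv Z_2B_1\Gamma=B_1Z_2\Gamma\equiv-\eta B_1Z_1\Gamma=\eta Z_1B_1\Gamma .
\]
The third gives $Z_2B_2\Gamma\equiv-\eta Z_1B_1\Gamma$. So $Z_iB_i\Gamma\in\mathcal N$ for $i=1,2$, and therefore $Z_i^2B_i^2\Gamma=-(Z_iB_i)^2\Gamma\in\mathcal N$. In this case put $h=Z^2B^2$.

Now $Z^2$ equals $Q^2$ or $(1-x/4)Q^2$, according to the choice of $W$. In both cases $h$ is thus a polynomial in $|Q|$ with no zeros at the allowed cuts. The sinks $(h_1+h_2)\Gamma$ and $h_1h_2\Gamma$ lie in $\mathcal N$, and their correlators are $G[e_1]$ and $G[e_2]$. Lemma~\ref{divide} gives (\ref{control}). The mass statements follow from Lemma~\ref{mass}. In (b), let the two heaviest channels control the lightest.
\end{proof}

Part (a) covers the chirally improved quarks of \cite{G,GLS}. It holds equally for massive Wilson quarks, so parity doubling of the truncated masses is not by itself evidence of chiral restoration.

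For $J=1$ the channels are $\rho$, $a_1$, $b_1$ and the exotic $1^{-+}$. If the exotic channel lies above the lowest level, part (b) gives
\begin{equation}\label{deg}
M_\rho=M_{a_1}=M_{b_1}
\end{equation}
exactly, with no correction in $m/\sigma$ or in the lattice spacing. Under these conditions a $b_1$--$\rho$ splitting like that of \cite{G} is impossible for GW quarks, whatever the anomaly does to the sea.

In the chiral case the second $\rho$ follows as well. Each channel splits into operators that anticommute with $\gamma_5$, in $(0,1)+(1,0)$, and operators that commute with it, in $(\otf,\otf)$. The map $\Gamma\to\Gamma\gamma_5$ preserves masses and relates
\begin{center}
\begin{tabular}{lll}
$(0,1)+(1,0)$: & $1^{--}\leftrightarrow1^{++}$, & $1^{+-}\leftrightarrow1^{-+}$,\\[3pt]
$(\otf,\otf)$: & $1^{--}\leftrightarrow1^{+-}$, & $1^{++}\leftrightarrow1^{-+}$.
\end{tabular}
\end{center}
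Since the exotic channel is heavier, the $a_1$ ground state belongs to the first line and the $b_1$ ground state to the second. Each has its own $\rho$ partner with the mass (\ref{deg}). This is the $\rho$--$\rho'$ degeneracy. The $h_1$ and $\omega$ of the $(\otf,\otf)$ multiplets join by chiral symmetry.

Does this pattern mean that the magnetic interaction is gone? An explicit example, which does not use (H), shows that it need not. Replace $\theta_\sigma$ in (\ref{S0}) by the soft filter $Q^2/(Q^2+\sigma^2)$, which also removes the condensate. The untruncated improved propagator of mass $m'$ is
\[
S'=\frac{-iB+m'(1-x/4)}{z\,(x+\sigma^2)},\qquad z=1-\frac{m'^2}4,\quad \sigma^2=\frac{m'^2}z .
\]
The filtered massless propagator is therefore $\frac z2(S'-\gamma_5S'\gamma_5)$. Insert this in the diagonal correlator $\langle OO^\dagger\rangle$ of a Dirac matrix $\Gamma$ with $\gamma_5\Gamma\gamma_5=\pm\Gamma$. The four terms combine in pairs to give
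\begin{equation}
G^{\rm soft}_\Gamma=G^{\rm soft}_{\Gamma\gamma_5}=\frac{z^2}2\,\big(G'_\Gamma+G'_{\Gamma\gamma_5}\big).
\end{equation}
This resembles thermal vector--axial mixing \cite{DEI} at maximal strength. If $m'$ is the sea quark mass, the $G'$ are correlators of ordinary QCD. There the $\rho$ couples to both $\gamma_k$ and $\gamma_4\gamma_k$ and is lighter than the $1^+$ states. All four filtered correlators then decay with the ordinary $\rho$ mass. The $\gamma_k$--$\gamma_4\gamma_k$ cross-correlator vanishes by chirality, so a variational analysis finds two orthogonal degenerate $\rho$'s. Both are the same physical meson, with its full hyperfine interaction.

\section{Baryon $SU(4)$ multiplets}

We now work in the chiral case. Parity exchanges left and right, so every baryon level is a parity doublet. Call a three-quark operator \emph{pure} if its content is $LLL$ or $RRR$, and \emph{mixed} if it is $LLR$ or $RRL$. These two classes are not related by $U(2)_L\times U(2)_R$.

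\begin{theorem}
For a common cut and fixed spin and isospin, the mixed channel controls the pure one. Under (H), $M_{\rm mixed}\le M_{\rm pure}$.
\end{theorem}

\begin{proof}
Let $O$ be of type $LLL$; the type $RRR$ is analogous. For $j\geq1$ let $\delta_j$ be the variation $q_L\to B^{2j-1}q_R$, and let $\delta'$ be $q_R\to Bq_L$. Both obey (\ref{ward}) and preserve spin and isospin. The operator $\delta_jO$ is mixed, and
\[
\delta'\delta_jO=p_jO,\qquad p_j=\sum_{i=1}^3B_i^{2j},
\]
where $B_i$ acts on the $i$th quark. By (\ref{ward}), every correlator with sink $p_jO$ is a correlator of the mixed channel. The $p_j$ map the pure channel to itself. By Newton's identities the elementary symmetric polynomials $e_j$ in the $B_i^2$ are polynomials in the $p_j$ without constant term. So each $G[e_j]$ is a sum of mixed correlators. Apply Lemma~\ref{divide} with $h=B^2$, and then Lemma~\ref{mass}.
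\end{proof}

Thus, if the lightest nucleon couples to a pure operator, there are at least two degenerate nucleon parity doublets. This is the pattern reported in \cite{G}.

Independent cuts give complete multiplets, for any $N_f$ and any quark content, with disconnected contractions included. Fix $J$ and the numbers of quark and antiquark fields, $n$ in total. Let $V$ be the corresponding tensor product of fundamental and antifundamental representations of $U(2N_f)$. Channels are now labeled by the irreducible $U(N_f)_L\times U(N_f)_R$ multiplets $X$ that occur in $V$.

\begin{theorem}\label{full}
Let the cuts be independent. In each irreducible $U(2N_f)$ representation $r\subset V$ that contains $Y$, choose any chiral multiplet $X_r$. Then the $X_r$ control $Y$. Under (H) there are numbers $M_r$ such that, for all $X$,
\begin{equation}\label{mult}
M_X=\min_{r\supset X}M_r .
\end{equation}
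In particular (\ref{mult}) holds at a common cut $\sigma$ if (H) holds near $(\sigma,\dots,\sigma)$.
\end{theorem}

\begin{proof}
Replace $\theta_\sigma$ in (\ref{S0}) by a bounded function $f(|Q|)$ supported in a compact part of $(0,2)$. On the modes that contribute, $B$ is invertible. The operators
\[
\tau\Pi_+,\qquad\tau\Pi_-,\qquad\tau B\Pi_+,\qquad\tau B^{-1}\Pi_-
\]
multiply like the four blocks of a $2N_f\times2N_f$ matrix. Their variations obey (\ref{ward}) and represent $gl(2N_f)$. The matrix algebra acts on each of the $n$ fields separately, so only irreducible representations contained in $V$ occur.

By complete reducibility, the variations generate on $V$ the algebra $\bigoplus_r{\rm End}(r)$, with one summand for each inequivalent $r$. It contains the projector $\pi_X$ on each chiral multiplet. The summands are simple, so the two-sided ideal generated by the $\pi_{X_r}$ contains ${\rm End}(r)$ for every $r\supset Y$. Hence
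\[
\pi_Y=\sum_j a_j\,\pi_{X_j}\,b_j ,
\]
where each $X_j$ is one of the $X_r$, and $a_j,b_j$ are polynomials in the variations.

Let $K$ multiply each of the $n$ fields by $B^2$. It commutes with all variations, and $K\delta_A$ is local for each of them. Let $a^*$ be $a$ with the order of the variations reversed and their signs changed. For $O\in Y$, the Ward identity (\ref{ward}) gives
\[
\langle(K^kO)(K^kO')\rangle=\sum_j\langle(\pi_{X_j}K^kb_jO)\,(K^ka_j^*O')\rangle .
\]
For large $k$ every operator here is local. On the left, each propagator has acquired the factor $B^{4k}$.

Now take $f=\sum_i\alpha_if_i$, where the $f_i$ are the indicators of the $n$ sides of a box, and compare the coefficients of $\alpha_1\cdots\alpha_n$. The result is $\Delta G[e_n]=\sum_j\Delta G_j$, with $h=B^{4k}$ and $G_j$ a correlator of $X_j$. Lemma~\ref{divide} gives (\ref{control}).

Finally put $M_r=\max_{X\subset r}M_X$. Then $M_Y\le M_r$ for all $r\supset Y$. Choose $X_r$ to be the heaviest multiplet in $r$. Lemma~\ref{mass} gives $M_Y\ge\min_{r\supset Y}M_r$.
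\end{proof}

Equation (\ref{mult}) says that the ground states are exactly those of a spectrum made of complete $SU(2N_f)$ multiplets. For two flavors, $4\otimes4\otimes4=20_S+2\cdot20_M+\bar4$. With mirror images understood, and subscripts p and m for pure and mixed,
\begin{align*}
20_S&=(\ttf,0)_{\rm p}+(1,\otf)_{\rm m},\\
20_M&=(\otf,0)_{\rm p}+(1,\otf)_{\rm m}+(0,\otf)_{\rm m},\\
\bar4&=(0,\otf)_{\rm m}.
\end{align*}
For each $J$, Eq.~(\ref{mult}) becomes
\begin{equation}
M_{(1,\frac12)_{\rm m}}=\min\big\{M_{(\frac32,0)_{\rm p}},\,M_{(\frac12,0)_{\rm p}}\big\},\qquad
M_{(0,\frac12)_{\rm m}}\le M_{(\frac12,0)_{\rm p}} .
\end{equation}
If the lightest $J=\otf$ baryon couples to a pure nucleon operator, three nucleon parity doublets and one $\Delta$ parity doublet are therefore degenerate. This is the 20-plet to which the lattice data were assigned in \cite{DGP}. Our generators are rotational scalars and do not relate different spins, in agreement with the splitting between the $J=\otf$ nucleon and the $J=\ttf$ $\Delta$ that persists in those data.

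\end{document}
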